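\documentclass[12pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0ex}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\atw}{\operatorname{\alpha-tw}}
\newcommand{\apw}{\operatorname{\alpha-pw}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathbb{N}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}

\title{\bf A Short Proof of the Induced Forest Minor Theorem for $K_{1,t}$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
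Hickingbotham and Joret (2026) proved that the $K_{1,t}$-free graphs with no induced minor isomorphic to a given forest have bounded path independence number. Their argument passes through tree independence number, a Menger-type theorem and the Induced Grid Minor Theorem. We prove their theorem directly from the definitions, by one induction on the height of the excluded tree. The proof takes little more than a page, and for each fixed forest it gives a bound that is polynomial in $t$. A separate short argument recovers their second theorem, which bounds the tree independence number when an apex-forest is excluded.
\end{abstract}

\section{Introduction}

The \defn{induced minors} of a graph $G$ are the graphs that arise from $G$ by vertex deletions and edge contractions.\footnote{Graphs are finite and simple throughout. Further notation is collected in Section~\ref{SecPrelim}.} We call $G$ \defn{$K_{1,t}$-free} if no vertex of $G$ has $t$ pairwise non-adjacent neighbours.

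A \defn{tree-decomposition} of $G$ assigns a \defn{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree, so that each edge of $G$ has both ends in some bag, and the nodes whose bags contain any given vertex form a non-empty subtree. When the tree is a path, we speak of a \defn{path-decomposition} and regard it as a sequence of bags. The \defn{independence number} of a decomposition is the largest size of an independent set of $G$ that lies in one bag. Minimising over tree-decompositions gives the \defn{tree independence number} $\atw(G)$ of~\cite{DMS,Yolov}, and minimising over path-decompositions gives the \defn{path independence number} $\apw(G)$.

Robertson and Seymour~\cite{RS} showed that forbidding a forest as a minor bounds the pathwidth. Hickingbotham and Joret~\cite{HJ} recently found a counterpart for induced minors, which settles the forest case of a conjecture of Dallard et al.~\cite{DKKMMSW}.

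\begin{thm}[\cite{HJ}]\label{ThmForest}
Let $H$ be a forest and let $t\in\NN$. Then there is an integer $k$ such that $\apw(G)\leq k$ whenever $G$ is $K_{1,t}$-free and $H$ is not an induced minor of $G$.
\end{thm}

The purpose of this paper is to give a short, self-contained proof of Theorem~\ref{ThmForest}. Write $T_{h,d}$ for the complete $d$-ary tree of height $h$. Every forest is an induced subgraph of such a tree, so it suffices to prove the following explicit version.

\begin{thm}\label{ThmExplicit}
Let $h,d,t\in\NN$. If $G$ is $K_{1,t}$-free and $T_{h,d}$ is not an induced minor of $G$, then
\[\apw(G)\leq (3d)^h\,t^{1+\binom h2}.\]
\end{thm}

The proof of Theorem~\ref{ThmForest} in~\cite{HJ}, which is the only earlier one we know of, has three stages. The first establishes a Menger-type theorem for anti-complete paths, using a theorem of Chudnovsky, Hajebi and Spirkl~\cite{CHS16} on complete bipartite induced minors. The second bounds $\atw(G)$ by means of brambles, the grid-like minors of Reed and Wood~\cite{RW}, and Korhonen's Induced Grid Minor Theorem~\cite{Korhonen}. The third turns a tree-decomposition into a path-decomposition through an Erd\H{o}s--P\'osa-type lemma. Our proof builds the path-decomposition directly and uses no external result.

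An \defn{apex-forest} is a graph that becomes a forest when a suitable vertex is deleted. The first two stages above also yield the following theorem.

\begin{thm}[\cite{HJ}]\label{ThmApex}
Let $H$ be an apex-forest and let $t\in\NN$. Then there is an integer $k$ such that $\atw(G)\leq k$ whenever $G$ is $K_{1,t}$-free and $H$ is not an induced minor of $G$.
\end{thm}

We do not need Theorem~\ref{ThmApex} for Theorem~\ref{ThmForest}, but a related idea gives it a short proof too. That proof quotes one result, the duality between tree independence number and strong brambles~\cite{CHMW}.

Several other versions of the Forest Minor Theorem are known for induced minors. Pathwidth is bounded if we exclude a forest and also bound the maximum degree~\cite{Hickingbotham}, or, more generally, also exclude a complete graph and a complete bipartite graph~\cite{CHS18}. With no extra hypothesis, a theorem of Nguyen, Scott and Seymour~\cite{NSS} on fat minors gives a path-decomposition whose bags are each covered by boundedly many balls of bounded radius. Such balls can contain arbitrarily large independent sets, even in $K_{1,3}$-free graphs.

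\subsection{Overview of Proof}

The main point is the choice of induction hypothesis. We show that, in an arbitrary $K_{1,t}$-free graph, each vertex $r$ lies in a connected set $X$ for which $\apw(G[X])$ and $\alpha(N_G(X))$ are both bounded, and which either is a whole component or contains an induced minor model of $T_{h,d}$ rooted at $r$.

For the induction step we grow a connected set $A$ from $r$. Using the statement for height $h-1$, we greedily remove such sets, together with their neighbourhoods, from $G-N_G[A]$ until no vertex at distance $2$ from $A$ remains. A set that is a whole component of the current graph creates no new boundary. So if fewer than $d$ of the sets are of the other kind, then $A$ can absorb $N_G(A)$ and all the sets while keeping a small boundary. Otherwise we have $d$ pairwise anti-complete trees of height $h-1$. At most $d$ vertices join them to $A$, and we discard the few subtrees that these vertices touch.

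Some of the ingredients are borrowed. Taking a maximal set that has a small boundary and a partial path-decomposition is the method of Bienstock, Robertson, Seymour and Thomas~\cite{BRST} and of Diestel~\cite{Diestel}. Connected sets that have small width, have small boundary, and carry trees of increasing height are central to~\cite{NSS}, where they are organised through Voronoi partitions of the whole graph. Discarding subtrees by means of $K_{1,t}$-freeness appears in~\cite[Section~7]{HJ}, and our case $h=1$ is a variant of the breadth-first layering used there and in~\cite{DHJMMW}. What we add is the rooted hypothesis above and the greedy step that proves it.

Theorem~\ref{ThmExplicit} is proved in Section~\ref{SecForest}, and Theorem~\ref{ThmApex} in Section~\ref{SecApex}.

\section{Preliminaries}\label{SecPrelim}

We write $\NN$ for the positive integers, $\NN_0$ for the non-negative integers, and $[n]$ for $\{1,\dots,n\}$. Let $G$ be a graph and $X\subseteq V(G)$. Then $N_G(X)$ is the set of vertices outside $X$ with a neighbour in $X$, and $N_G[X]:=X\cup N_G(X)$. The largest size of an independent subset of $X$ is $\alpha(X)$. We call $X$ \defn{connected} if $G[X]$ is non-empty and connected, and we identify components with their vertex sets. Two sets are \defn{anti-complete} if they are disjoint and no edge joins them.

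Note that $\alpha(X\cup Y)\leq\alpha(X)+\alpha(Y)$. If $G$ is $K_{1,t}$-free and $v\in V(G)$, then $\alpha(N_G[v])\leq t$, and $v$ has neighbours in at most $t-1$ members of any family of pairwise anti-complete sets.

A \defn{model} of a graph $H$ in $G$ is a family $(W_x: x\in V(H))$ of disjoint connected sets, called \defn{branch sets}, such that for distinct $x,y$ some edge joins $W_x$ to $W_y$ if and only if $xy\in E(H)$. Thus all our models are induced, and $H$ has a model in $G$ exactly when $H$ is an induced minor of $G$. A model of a rooted tree is \defn{$r$-rooted} if the branch set of the root contains the vertex $r$.

The rooted tree $T_{0,d}$ is a single vertex. For $h\geq1$, the tree $T_{h,d}$ consists of a root joined to the roots of $d$ disjoint copies of $T_{h-1,d}$. A forest with at most $n$ vertices is an induced subgraph of $T_{n,n}$, since adding a root with one neighbour in each component turns it into a subtree of $T_{n,n}$.

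\section{Path Independence Number and Induced Forest Minors}\label{SecForest}

Define $f(h,d,t):=(3d)^h\,t^{1+\binom h2}$. Then
\[f(0,d,t)=t\qquad\text{and}\qquad f(h,d,t)=3d\cdot f(h-1,dt,t)\quad\text{for }h\geq 1.\]

\begin{lem}\label{LemMain}
Let $h\in\NN_0$ and $d,t\in\NN$. Each vertex $r$ of a $K_{1,t}$-free graph $G$ lies in a connected set $X$ such that:
\begin{enumerate}[label={\rm(X\arabic*)}]
\item\label{X1} $\apw(G[X])\leq f(h,d,t)$ and $\alpha(N_G(X))\leq f(h,d,t)$; and
\item\label{X2} if $N_G(X)\neq\emptyset$, then $G[X]$ contains an $r$-rooted model of $T_{h,d}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $h$, for all $d$, $G$ and $r$ simultaneously. For $h=0$ take $X:=\{r\}$. Now let $h\geq1$ and put $c:=f(h-1,dt,t)$, so that $c\geq t$ and $f(h,d,t)=3dc$.

Call a connected set $A$ containing $r$ \defn{good} if
\begin{itemize}
\item $\alpha(N_G(A))\leq dc$; and
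\item $G[N_G[A]]$ has a path-decomposition with independence number at most $2dc$ whose last bag contains $N_G(A)$.
\end{itemize}
The single bag $N_G[r]$ shows that $\{r\}$ is good. Let $A$ be a maximal good set and put $Z:=N_G(A)$. If $Z=\emptyset$ then $X:=A$ satisfies the lemma, so assume that $Z\neq\emptyset$.

Let $G_1:=G-N_G[A]$, and do the following for $i=1,2,\dots$, for as long as some vertex $r_i$ of $G_i$ has a neighbour $z_i\in Z$. Apply the induction hypothesis to $G_i$ and $r_i$, with parameters $h-1$ and $dt$, to obtain a connected set $X_i$ containing $r_i$. Then put
\[Z_i:=N_{G_i}(X_i)\qquad\text{and}\qquad G_{i+1}:=G_i-(X_i\cup Z_i).\]
The process stops after some number $m\geq0$ of steps, and then $V(G_{m+1})$ is anti-complete to $Z$. By construction, $V(G_i)$ is anti-complete to $A\cup X_1\cup\dots\cup X_{i-1}$ for each $i\in[m+1]$. Hence $A,X_1,\dots,X_m$ are pairwise anti-complete, and for each $i\in[m]$,
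\begin{equation}\label{EqPieces}
N_G(X_i)\subseteq Z\cup Z_1\cup\dots\cup Z_i,\qquad \alpha(Z_i)\leq c,\qquad \apw(G[X_i])\leq c.
\end{equation}

\begin{claim}\label{ClaimMany}
At least $d$ of the sets $Z_1,\dots,Z_m$ are non-empty.
\end{claim}

\begin{proof}
Suppose not. Put
\[A':=A\cup Z\cup X_1\cup\dots\cup X_m\qquad\text{and}\qquad Z':=Z_1\cup\dots\cup Z_m.\]
The edges $z_ir_i$ show that $A'$ is connected. Since $A'$ is anti-complete to $V(G_{m+1})$, we have $N_G(A')=Z'$. Moreover, $\alpha(Z')\leq(d-1)c$.

Take the path-decomposition showing that $A$ is good. Append the bag $Z\cup Z'$, and then append optimal path-decompositions of $G[X_1],\dots,G[X_m]$, with $Z\cup Z'$ added to each of their bags. By~\eqref{EqPieces}, the result is a path-decomposition of $G[A'\cup Z']$, and each new bag has independence number at most $dc+(d-1)c+c=2dc$. The last bag contains $Z'$. So $A'$ is good, which contradicts the maximality of $A$ because $Z\neq\emptyset$.
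\end{proof}

Let $I$ consist of the $d$ smallest indices $i$ with $Z_i\neq\emptyset$. Define the connected sets
\[R:=A\cup\{z_i: i\in I\}\qquad\text{and}\qquad X:=R\cup\bigcup_{i\in I}X_i.\]
(The vertices $z_i$ need not be distinct.) We show that $X$ satisfies the lemma.

If $j\leq\max I$ and $j\notin I$, then $Z_j=\emptyset$. So~\eqref{EqPieces} gives
\[N_G(X)\subseteq Z\cup\bigcup_{i\in I}\bigl(Z_i\cup N_G[z_i]\bigr),\]
and hence $\alpha(N_G(X))\leq dc+d(c+t)\leq3dc$. Next, concatenate optimal path-decompositions of $G[A]$ and of the graphs $G[X_i]$ with $i\in I$, and add $\{z_i:i\in I\}$ to every bag. This shows that $\apw(G[X])\leq2dc+d\leq3dc$, so \ref{X1} holds.

For \ref{X2}, consider $i\in I$. Since $Z_i\neq\emptyset$, there is an $r_i$-rooted model of $T_{h-1,dt}$ in $G[X_i]$. We prune it to an $r_i$-rooted model of $T_{h-1,d}$ whose non-root branch sets are anti-complete to $R$. If $h=1$ there is nothing to do. If $h\geq2$, then the $dt$ subtrees rooted at the children of the root are modelled on $dt$ pairwise anti-complete subsets of $X_i$. All these subsets are anti-complete to $A$, and each vertex of $R\setminus A$ has neighbours in at most $t-1$ of them. So at least $dt-d(t-1)=d$ of them are anti-complete to $R$. Keep the root and $d$ such subtrees, and cut each of these down from $T_{h-2,dt}$ to a copy of $T_{h-2,d}$ with the same root.

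The $d$ pruned models are pairwise anti-complete, and the edges $z_ir_i$ join $R$ to their root branch sets. With $R$ as the branch set of a new root, they form an $r$-rooted model of $T_{h,d}$ in $G[X]$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ThmForest} and~\ref{ThmExplicit}]
Let $G$ be $K_{1,t}$-free with no $T_{h,d}$ induced minor. For each $r\in V(G)$, the set $X$ given by Lemma~\ref{LemMain} has $N_G(X)=\emptyset$ by~\ref{X2}, so it is the component containing $r$. By~\ref{X1}, every component of $G$ has a path-decomposition with independence number at most $f(h,d,t)$. Concatenating these proves Theorem~\ref{ThmExplicit}. Theorem~\ref{ThmForest} follows by taking $h=d\geq|V(H)|$.
\end{proof}

\section{Tree Independence Number and Induced Apex-Forest Minors}\label{SecApex}

We turn to Theorem~\ref{ThmApex}. We again use maximal connected sets with small boundary, but now we grow them towards a bramble, which supplies the apex. For ordinary minors, growing a model towards a haven or bramble is a familiar technique; see~\cite{AST,LS}. We let the permitted size of the boundary halve from each set to the next, so that later sets cannot cut an earlier one off from the bramble. Geometrically decreasing thresholds are also used in~\cite[Section~5]{HJ}.

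We need the following theorem of Choi, Hilaire, Milani\v{c} and Wiederrecht.

\begin{thm}[\cite{CHMW}]\label{ThmBramble}
Let $K\in\NN$ and let $G$ be a graph with $\atw(G)\geq4K-2$. Then there is a family $\BB$ of pairwise intersecting connected sets in $G$ such that every $S\subseteq V(G)$ with $\alpha(S)<K$ is disjoint from some member of $\BB$.
\end{thm}

For a tree $T$, let $T^+$ be obtained by adding one vertex adjacent to all nodes of $T$. The next lemma finds a model of the $1$-subdivision of $T^+$, apart from some unwanted edges.

\begin{lem}\label{LemApex}
Let $T$ be a rooted tree on $[n]$ in which each node is smaller than its children, and let $n+1$ be the additional vertex of $T^+$. Let $G$ be a $K_{1,t}$-free graph with $\atw(G)\geq2^{n+3}nt+2$. Then $G$ has pairwise anti-complete connected sets $A_1,\dots,A_{n+1}$, and distinct pairwise non-adjacent vertices $(z_e:e\in E(T^+))$ outside these sets, such that for each edge $e=ij$ of $T^+$ with $i<j$:
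\begin{enumerate}[label={\rm(A\arabic*)}]
\item\label{A1} $z_e$ has a neighbour in $A_i$ and a neighbour in $A_j$; and
\item\label{A2} if $z_e$ has a neighbour in $A_\ell$ where $\ell\notin\{i,j\}$, then $i<\ell\leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i\in[n]$ put $k_i:=2^{n-i+1}nt$, so that
\begin{equation}\label{EqSums}
(k_1+\dots+k_i)+k_i=2k_1\qquad\text{and}\qquad k_{i+1}+\dots+k_n=k_i-2nt.
\end{equation}
Let $\BB$ be given by Theorem~\ref{ThmBramble} with $K:=2k_1+1$. If $\alpha(S)\leq2k_1$, then exactly one component of $G-S$ includes a member of $\BB$; call it $\beta(S)$. Note that $\beta(S')\subseteq\beta(S)$ when $S\subseteq S'$. By the first identity in~\eqref{EqSums}, $\beta$ is defined on every set to which we apply it below.

Put $S_0:=\emptyset$ and $C_0:=\beta(S_0)$. Step $i\in[n]$ of the construction starts from a vertex $r_i\in C_{i-1}$, to be specified later. Let $A_i$ be a maximal connected subset of $C_{i-1}$ that contains $r_i$, includes no member of $\BB$, and satisfies $\alpha(N_G(A_i)\cap C_{i-1})\leq k_i$. The set $\{r_i\}$ is a candidate: it is disjoint from some member of $\BB$, and so is not itself a member. Put
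\[Z_i:=N_G(A_i)\cap C_{i-1},\qquad S_i:=S_{i-1}\cup Z_i,\qquad C_i:=\beta(S_i).\]
Then $A_i$ and $C_i$ are distinct components of $G-S_i$, so they are anti-complete.

\begin{claim}\label{ClaimRobust}
If $S\subseteq V(G)$ and $\alpha(S)\leq k_i-t$, then some vertex of $Z_i\setminus S$ has a neighbour in $\beta(S_i\cup S)$.
\end{claim}

\begin{proof}
Suppose not. Then $\beta(S_i\cup S)$ is also a component of $G-(S_{i-1}\cup S)$, and so $\beta(S_{i-1}\cup S)=\beta(S_i\cup S)\subseteq C_i$. Since $A_i$ is a proper subset of the connected set $C_{i-1}$, there is a vertex $z\in Z_i$. The set $C:=\beta(S_{i-1}\cup S\cup N_G[z])$ lies in $C_i\setminus N_G[z]$, so it is anti-complete to the connected set $A_i\cup\{z\}$. Let $A'$ be the component of $G[C_{i-1}\setminus N_G[C]]$ that includes $A_i\cup\{z\}$. Being disjoint from $C$, it includes no member of $\BB$. Moreover,
\[N_G(A')\cap C_{i-1}\subseteq N_G(C)\cap C_{i-1}\subseteq S\cup N_G[z],\]
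and $\alpha(S\cup N_G[z])\leq k_i$. This contradicts the maximality of $A_i$.
\end{proof}

We choose the vertices $z_e$ one at a time. Suppose that $e=ij$ with $i<j$, that steps $1,\dots,j-1$ are complete, and that $P$ is the set of vertices $z_{e'}$ chosen so far. Since $|P|\leq2n-2$, the second identity in~\eqref{EqSums} lets us apply Claim~\ref{ClaimRobust} with $S:=Z_{i+1}\cup\dots\cup Z_{j-1}\cup N_G[P]$. So we can choose
\begin{equation}\label{EqChoice}
z_e\in Z_i\setminus N_G[P]\quad\text{with a neighbour in}\quad\beta(S_{j-1}\cup N_G[P])\subseteq C_{j-1}.
\end{equation}

Perform step $1$ with any $r_1\in C_0$. For $j=2,\dots,n$, let $e$ be the edge from $j$ to its parent, choose $z_e$ by~\eqref{EqChoice}, and perform step $j$ with $r_j$ a neighbour of $z_e$ in $C_{j-1}$. Then put
\[A_{n+1}:=\beta\bigl(S_n\cup N_G[\{z_e:e\in E(T)\}]\bigr).\]
Finally, choose $z_e$ by~\eqref{EqChoice} for each edge $e$ incident with $n+1$. Each of these last vertices has a neighbour in $A_{n+1}$, so \ref{A1} holds.

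By~\eqref{EqChoice}, the vertices $z_e$ are distinct and pairwise non-adjacent. For $\ell\in[n]$, the set $A_\ell$ is anti-complete to $C_\ell$, and $C_\ell$ includes every $A_i$ and every $Z_i$ with $i>\ell$. Hence $A_1,\dots,A_{n+1}$ are pairwise anti-complete, and $Z_i$ is anti-complete to $A_\ell$ when $\ell<i$. As $Z_i$ is also disjoint from $A_i\cup C_i$, no $z_e$ lies in any $A_\ell$. Lastly, if $e\in E(T)$ then $z_e$ has no neighbour in $A_{n+1}$. This proves~\ref{A2}.
\end{proof}

Passing to a random subtree removes the unwanted edges.

\begin{proof}[Proof of Theorem~\ref{ThmApex}]
Let $d:=|V(H)|$ and $F:=T_{d,d}$. Then $H$ is a subgraph of $F^+$, and hence an induced minor of the $1$-subdivision of $F^+$. Put $D:=2dt|V(F)|$, $T:=T_{d,D}$ and $n:=|V(T)|$, and number the nodes of $T$ as in Lemma~\ref{LemApex}. Let $G$ be $K_{1,t}$-free with $\atw(G)\geq2^{n+3}nt+2$. It suffices to find a model of the $1$-subdivision of $F^+$ in $G$.

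Apply Lemma~\ref{LemApex}. Call a pair $(e,\ell)$ a \defn{conflict} if $z_e$ has a neighbour in $A_\ell$ and $\ell$ is not an end of $e$. Since $G$ is $K_{1,t}$-free, each edge $e$ is in fewer than $t$ conflicts. Let each non-leaf node of $T$ independently select a uniformly random set of $d$ of its $D$ children. A node of $T$ \defn{survives} if all non-root nodes on its path to the root are selected. The vertex $n+1$ always survives, and an edge of $T^+$ survives if both its ends do. The surviving vertices and edges form a copy of $F^+$.

Consider a conflict $(e,\ell)$, and let $Q$ be the shortest path in $T$ that starts at the root and contains every end of $e$ in $[n]$. Then $e$ survives exactly when all non-root nodes of $Q$ are selected. By~\ref{A2}, $\ell$ is a node of $T$ outside $Q$. Let $\ell'$ be the first node outside $Q$ on the path from the root to $\ell$. Given that $e$ survives, $\ell'$ is selected with probability $\frac dD$ or $\frac{d-1}{D-1}$, so $\ell$ survives with probability at most $\frac dD$. Therefore the expected number of conflicts $(e,\ell)$ in which both $e$ and $\ell$ survive is at most
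\[\frac{dt}{D}\sum_{e\in E(T^+)}\Pr[e\text{ survives}]=\frac{dt}{D}\,|E(F^+)|=\frac{2|V(F)|-1}{2|V(F)|}<1.\]
Fix an outcome with no such conflict. The sets $A_\ell$ and $\{z_e\}$, for surviving $\ell$ and $e$, form the required model.
\end{proof}

\section{Conclusion}

Two questions remain open to us. First, the exponent of $t$ in Theorem~\ref{ThmExplicit} grows with the height of the excluded tree. Does Theorem~\ref{ThmForest} hold with $k=c_H\,t^{C}$, where $c_H$ depends only on $H$ and $C$ is an absolute constant?

Second, Hickingbotham and Joret~\cite{HJ} conjecture that excluding a forest as an induced minor, with no further assumption, gives a path-decomposition in which each bag is covered by boundedly many closed neighbourhoods. The proof of Lemma~\ref{LemMain} uses $K_{1,t}$-freeness in two ways. One is the bound $\alpha(N_G[v])\leq t$, which is not needed when sets are measured by domination. The other is the pruning at the end, which can fail in general because a single vertex $z_j$ may have neighbours in every subtree of a model. Can the vertices $z_j$ and the sets $X_i$ be chosen so as to avoid this?

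{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3, 1990.

\bibitem{BRST} D.~Bienstock, N.~Robertson, P.~Seymour and R.~Thomas. Quickly excluding a forest. \emph{J. Combin. Theory Ser. B} 52, 1991.

\bibitem{CHMW} M.~Choi, C.~Hilaire, M.~Milani\v{c} and S.~Wiederrecht. Excluding an induced wheel minor in graphs without large induced stars. 2025.

\bibitem{CHS16} M.~Chudnovsky, S.~Hajebi and S.~Spirkl. Induced subgraphs and tree decompositions XVI. Complete bipartite induced minors. 2024.

\bibitem{CHS18} M.~Chudnovsky, S.~Hajebi and S.~Spirkl. Induced subgraphs and tree decompositions XVIII. Obstructions to bounded pathwidth. 2024.

\bibitem{DKKMMSW} C.~Dallard, M.~Krnc, O.~Kwon, M.~Milani\v{c}, A.~Munaro, K.~\v{S}torgel and S.~Wiederrecht. Treewidth versus clique number. IV. Tree-independence number of graphs excluding an induced star. 2024.

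\bibitem{DMS} C.~Dallard, M.~Milani\v{c} and K.~\v{S}torgel. Treewidth versus clique number. II. Tree-independence number. \emph{J. Combin. Theory Ser. B} 164, 2024.

\bibitem{Diestel} R.~Diestel. Graph minors I: a short proof of the path-width theorem. \emph{Combin. Probab. Comput.} 4, 1995.

\bibitem{DHJMMW} V.~Dujmovi\'c, R.~Hickingbotham, G.~Joret, P.~Micek, P.~Morin and D.~R.~Wood. The excluded tree minor theorem revisited. \emph{Combin. Probab. Comput.} 33, 2024.

\bibitem{Hickingbotham} R.~Hickingbotham. Induced subgraphs and path decompositions. \emph{Electron. J. Combin.} 30, 2023.

\bibitem{HJ} R.~Hickingbotham and G.~Joret. Induced forest minor theorem for graphs without an induced star. arXiv:2609.10406, 2026.

\bibitem{Korhonen} T.~Korhonen. Grid induced minor theorem in graphs of small degree. \emph{J. Combin. Theory Ser. B} 160, 2023.

\bibitem{LS} A.~Leaf and P.~Seymour. Tree-width and planar minors. \emph{J. Combin. Theory Ser. B} 111, 2015.

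\bibitem{NSS} T.~Nguyen, A.~Scott and P.~Seymour. Asymptotic structure. III. Excluding a fat tree. arXiv:2509.09035, 2025.

\bibitem{RW} B.~A.~Reed and D.~R.~Wood. Polynomial treewidth forces a large grid-like-minor. \emph{European J. Combin.} 33, 2012.

\bibitem{RS} N.~Robertson and P.~Seymour. Graph minors. I. Excluding a forest. \emph{J. Combin. Theory Ser. B} 35, 1983.

\bibitem{Yolov} N.~Yolov. Minor-matching hypertree width. In \emph{Proc. 29th ACM-SIAM Symposium on Discrete Algorithms}, 2018.

\end{thebibliography}
}

\end{document}
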